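\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Quasilinear elliptic inequalities with nonradial Hardy potentials and nonlocal terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inequality
$$
-\Delta_m u-\frac{\mu(x)}{|x|^m}u^{m-1}\geq (I_\alpha*u^p)u^q\quad\mbox{ in }\R^N\setminus\overline B_1,\ N\geq 2,
$$
where $p>0$, $q\in\R$ and $\mu$ is a bounded function, with no symmetry and no limit at infinity. For $1<m\leq2$ we give a necessary and sufficient condition for the existence of positive solutions which is valid for every such $\mu$. For $m>2$ the same criterion holds under a nondegeneracy assumption on $\mu$, and is false in general. If $\mu$ is invariant under one dilation, we find the exact range of $(p,q)$ for all $m>1$.
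\end{abstract}

\section{Introduction and the main results}

This paper deals with the inequality
\begin{equation}\label{go}
\LL u:=-\Delta_m u-\frac{\mu(x)}{|x|^m}u^{m-1}\geq (I_\alpha*u^p)u^q\quad\mbox{ in }\Omega=\R^N\setminus\overline B_1 .
\end{equation}
Our standing assumptions are $N\geq2$, $m>1$, $p>0$, $q\in\R$, $\alpha\in(0,N)$ and $\mu\in L^\infty(\R^N)$. Here $\Delta_mu={\rm div}(|\nabla u|^{m-2}\nabla u)$, $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz kernel, and the convolution is taken over $\Omega$. A {\it positive solution} of \eqref{go} is a positive function $u\in W^{1,m}_{loc}(\Omega)\cap C(\Omega)$ such that
\begin{enumerate}
\item[(i)] $\int_\Omega u^p|y|^{\alpha-N}dy<\infty$ and $(I_\alpha*u^p)u^q\in L^1_{loc}(\Omega)$;
\item[(ii)] \eqref{go} holds in the sense of distributions.
\end{enumerate}

For constant $\mu$, the existence range was found by Moroz and Van Schaftingen \cite{MV} when $m=2$, and by Ghergu, Karageorgis and Singh \cite{GKS} for all $m>1$. It is described by the condition $\mu\leq C_H=|(N-m)/m|^m$ and by linear inequalities in $p,q$ which involve the roots of
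\begin{equation}\label{bet}
G(\beta):=-\beta|\beta|^{m-2}\big(\beta(m-1)+N-m\big)=\mu .
\end{equation}
The corresponding local problem was settled by Liskevich, Lyakhova and Moroz \cite{LLM}. Later work on nonlocal inequalities includes cones, for $m=2$ and constant $\mu$ \cite{GY}, and double phase operators \cite{G26}.

The proofs in \cite{GKS,LLM} use explicit radial barriers, which are not available for a general $\mu(x)$. When $m=2$ one may turn to the Green function, as in the work of Kalton and Verbitsky \cite{KV} on local equations. When $m\neq2$ and $\mu$ is not radial, there is neither a Green representation nor an ODE. Positive solutions of $\LL v=0$ in this generality were studied by Fraas and Pinchover \cite{FP}, who call such potentials Fuchsian. We show that the solvability of \eqref{go} is nevertheless decided by a one-dimensional kernel of Green type, built from two solutions of $\LL v=0$.

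Put $\Omega_r=\{|x|>r\}$. The condition $\mu\leq C_H$ is replaced by
\begin{equation}\tag{H}\label{H}
Q(\varphi):=\int|\nabla\varphi|^m-\int\frac{\mu(x)}{|x|^m}|\varphi|^m\geq0\quad\mbox{ for all }\varphi\in C^\infty_c(\Omega_{r_0}),\mbox{ for some }r_0\in(0,1).
\end{equation}
Under \eqref{H}, the equation $\LL v=0$ has two positive solutions $g,h$ in a neighbourhood of $\overline\Omega$ with $h/g\to\infty$, and every positive solution is comparable at infinity to one of them (Lemma \ref{lgh}). Each is comparable on spheres to its value at one point, and we write $g(r)=g(re_1)$, $h(r)=h(re_1)$. Set
$$
\rho(r)=r^{N-m}g(r)^m\Big(1+\int_1^r t^{m-N}g(t)^{-m}\,\frac{dt}t\Big).
$$
A continuous function $U:[1,\infty)\to(0,\infty)$ is called {\it admissible} if, for some $C>0$,
$$
\frac1C\,\frac{g(R)}{g(r)}\leq\frac{U(R)}{U(r)}\leq C\,\frac{h(R)}{h(r)}\quad\mbox{ for all }R\geq r\geq1 .
$$
For such $U$ we define the following quantities, which may be infinite:
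$$
K_U(r)=\int_1^\infty\frac{U(t)^p\,t^{N-1}}{\max\{r,t\}^{N-\alpha}}\,dt,\qquad
w_U=r^mK_UU^{q-m+1},\qquad \WW(U)=\int_1^\infty\rho\,w_U\,\frac{dt}t .
$$
Our first two results use the assumption
\begin{equation}\tag{ND}\label{ND}
m\leq2,\quad\mbox{ or }\quad \mu\in W^{1,\infty}_{loc}(\R^N\setminus\{0\}),\ \ \inf|\mu|>0,\ \ |x||\nabla\mu|\in L^\infty .
\end{equation}
Thus nothing beyond boundedness is asked of $\mu$ if $m\leq2$.

\begin{theorem}\label{t1}
Assume \eqref{ND}. Then \eqref{go} has a positive solution if and only if
\begin{enumerate}
\item[\rm(i)] condition \eqref{H} holds, and
\item[\rm(ii)] there exist an admissible $U$ and $C>0$ such that
\begin{equation}\label{crit}
\int_1^\infty\min\Big\{\frac{g(r)}{g(t)},\frac{h(r)}{h(t)}\Big\}\rho(t)\,w_U(t)\,U(t)\,\frac{dt}t\leq CU(r)\quad\mbox{ for all }r\geq1 .
\end{equation}
\end{enumerate}
For each such $U$ there is a solution comparable to $U(|x|)$.
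\end{theorem}

In most cases the function $U$ can be eliminated.

\begin{theorem}\label{t2}
Assume \eqref{ND} and \eqref{H}.
\begin{enumerate}
\item[\rm(i)] If $q>m-1$, then \eqref{go} has a positive solution if and only if $\WW(g)<\infty$, that is,
$$
\int_\Omega(I_\alpha*g^p)\,g^{q-m+1}\rho(|x|)\,|x|^{m-N}dx<\infty .
$$
\item[\rm(ii)] If $q\leq m-1$ and $\alpha\geq N-m$, then \eqref{go} has a positive solution if and only if $q=m-1$, $\alpha=N-m$, $\rho$ is bounded and $g(r)=O(r^{-N/p-\ve})$ for some $\ve>0$.
\item[\rm(iii)] Let $q\leq m-1$ and $\alpha<N-m$, and suppose that $g(r)$, $h(r)$ are comparable to regularly varying functions. Then \eqref{go} has a positive solution if and only if $\WW(g^{1-t}h^t)<\infty$ for some $t\in[0,1]$.
\end{enumerate}
\end{theorem}

The next result does not need \eqref{ND}. It covers, for instance, every anisotropic Hardy potential $\mu(x/|x|)|x|^{-m}$ with bounded measurable $\mu$ of arbitrary sign. The exponents in it are
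$$
\beta^-=\lim_{r\to\infty}\frac{\log g(r)}{\log r},\qquad\beta^+=\lim_{r\to\infty}\frac{\log h(r)}{\log r};
$$
these limits exist by Lemma \ref{lper}.

\begin{theorem}\label{t3}
Let $m>1$ and suppose that $\mu(\Lambda x)=\mu(x)$ for some $\Lambda>1$. Then \eqref{go} has a positive solution precisely when all of the following are satisfied:
\begin{enumerate}
\item[\rm(i)] \eqref{H} holds and $\beta^-<0$;
\item[\rm(ii)] $p>\frac{\alpha}{|\beta^-|}$;
\item[\rm(iii)] $p+q>m-1+\frac{m+\alpha}{|\beta^-|}$;
\item[\rm(iv)] $\left\{\begin{aligned}
&q>m-1-\tfrac{N-m-\alpha}{|\beta^-|}&&\mbox{ if }\alpha>N-m;\\
&q\geq m-1,\mbox{ and }q>m-1\mbox{ when }\beta^-=\beta^+,&&\mbox{ if }\alpha=N-m;\\
&q>m-1-\tfrac{N-m-\alpha}{N}p&&\mbox{ if }\alpha<N-m;\\
&q>m-1-\tfrac{N-m-\alpha}{|\beta^+|}&&\mbox{ if }\alpha<N-m\mbox{ and }\beta^+<0 .
\end{aligned}\right.$
\end{enumerate}
\end{theorem}

For constant $\mu$, the numbers $\beta^\pm$ are the roots of \eqref{bet}, and we recover \cite[Theorems 1.1 and 1.2]{GKS} for $N\geq2$, with one correction. The conditions of \cite[Theorem 1.1]{GKS} admit $\mu=C_H$, $\alpha=N-m$, $q=m-1$ and large $p$. There is no solution in that case, since $I_\alpha*u^p\geq c|x|^{-m}$ for large $|x|$ and $C_H$ is optimal.

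Our last result shows what happens for $m>2$ without \eqref{ND}. Let $\beta_*=(m-N)/m$.

\begin{theorem}\label{t4}
Let $m>2$ and $q>m-1$. Assume \eqref{H}, and that $g(R)\leq C(R/r)^\beta g(r)$ for $R\geq r\geq1$, where $\beta<\min\{0,\beta_*\}$ (so that $\rho$ is bounded). Consider the conditions
$$
{\rm(a)}\ \int_1^\infty w_g\,\frac{dt}t<\infty,\qquad\qquad{\rm(b)}\ \int_1^\infty w_g^{1/(m-1)}\,\frac{dt}t<\infty .
$$
\begin{enumerate}
\item[\rm(i)] Condition {\rm(a)} is necessary for \eqref{go} to have a positive solution.
\item[\rm(ii)] Condition {\rm(b)} is sufficient. If ${\rm ess\,sup}\,\mu<0$, then {\rm(a)} is already sufficient.
\item[\rm(iii)] Given $\beta<\min\{0,\frac{m-N}{m-1}\}$ and $\tau>0$, there are radial $\mu_1,\mu_2$ satisfying \eqref{H}, with $|\mu_i|+|x||\nabla\mu_i|$ bounded and $g(r)$ comparable to $r^\beta\log^{-\tau}(2r)$ in both cases, such that solvability is equivalent to {\rm(a)} for $\mu_1$ and to {\rm(b)} for $\mu_2$.
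\end{enumerate}
\end{theorem}

In (iii), take $\alpha<p|\beta|<\min\{N,m+\alpha\}$ and $(p+q-m+1)|\beta|=m+\alpha$. Then (a) reads $\tau(p+q-m+1)>1$, while (b) reads $\tau(p+q-m+1)>m-1$. So solutions may exist on the critical line, in contrast with Theorem \ref{t3}. Moreover, {\it the criterion of Theorem \ref{t1} is valid for all bounded $\mu$ if and only if $m\leq2$}. We do not know whether the bound on $\nabla\mu$ in \eqref{ND} can always be dropped when $\mu$ has one sign and stays away from zero.

Section 2 contains the basic properties of $g$ and $h$. Section 3 gives a priori estimates for solutions of \eqref{go}, and in Section 4 we construct solutions of prescribed size. The four theorems are proved in Section 5.

\section{Preliminary results}

We write $S_r=\{|x|=r\}$, $A(r,R)=\{r<|x|<R\}$ and
$$
\kappa=m-1-q .
$$
The symbols $\lesssim$, $\asymp$ denote inequalities up to positive constants independent of the scale. A function $U$ is {\it doubling} if $U(t)\asymp U(r)$ for $r\leq t\leq2r$; in that case $I_\alpha*U^p\asymp K_U(|x|)$. We abbreviate $g_k=g(2^k)$, and similarly $h_k$, $U_k$, $w_k$, $\rho_k$.

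A positive function $v$ is called {\it regular} if $|\Delta_mv|\leq C|x|^{-m}v^{m-1}$. The Harnack inequality \cite{Tr} and the $C^{1,\gamma}$ estimates \cite{To} give, after scaling,
\begin{equation}\label{grad}
|\nabla\log v(x)|\lesssim1/|x|
\end{equation}
at distance at least $c|x|$ from the boundary. They also give $C^1_{loc}$ compactness of normalised families. In particular $v(x)\asymp v(|x|):=v(|x|e_1)$, and this function is doubling. Gradient estimates hold up to a boundary sphere carrying $C^{1,\gamma}$ data \cite{Li}. We use freely the method of sub- and supersolutions \cite[Chapter 3]{CLM}, and the fact that finite minima and locally uniform monotone limits of supersolutions are supersolutions.

For positive functions $u,v$ put $\xi_u=\nabla\log u$ and
$$
\phi=\log\frac uv,\qquad Z=|\xi_u|^{m-2}\xi_u-|\xi_v|^{m-2}\xi_v,\qquad\omega=(|\xi_u|+|\xi_v|)^{m-2},
$$
$$
D=D(u,v)=Z\cdot\nabla\phi,\qquad B(u,v)=|\xi_u|^m-|\xi_v|^m-m|\xi_v|^{m-2}\xi_v\cdot\nabla\phi .
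$$
If $m\leq2$, we set $\omega=|x|^{2-m}$ where $\xi_u=\xi_v=0$. The usual vector inequalities give
\begin{equation}\label{vec}
|Z|\asymp\omega|\nabla\phi|,\qquad D\asymp B(u,v)\asymp\omega|\nabla\phi|^2\asymp\big||\xi_u|^{\frac{m-2}2}\xi_u-|\xi_v|^{\frac{m-2}2}\xi_v\big|^2 .
\end{equation}
Since $B(u,v)+B(v,u)=mD$, there is $\theta=\theta(m)>0$ with $2\theta D\leq B\leq(m-2\theta)D$. We also set
$$
z=e^{\theta\phi},\qquad J=v^mzZ,\qquad\phi_k=\min_{S_{2^k}}\phi,\qquad z_k=e^{\theta\phi_k}.
$$

If $\LL u\geq\sigma u^{m-1}$ and $\varphi\geq0$ is a bounded $W^{1,m}$ function with compact support, Picone's identity (see \cite{PTT}) gives
\begin{equation}\label{pic}
Q(\varphi)\geq\int_{\{\varphi>0\}}\varphi^m\big(\sigma+B(\varphi,u)\big),\quad\mbox{ with equality if }\LL u=\sigma u^{m-1}.
\end{equation}
From ${\rm div}(|\xi_u|^{m-2}\xi_u)=u^{1-m}\Delta_mu-(m-1)|\xi_u|^m$ one obtains, for every $\gamma\in\R$, the following identity of D\'{\i}az--Sa\'a type \cite{DSa}:
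\begin{equation}\label{id}
-{\rm div}\big(v^me^{\gamma\phi}Z\big)=v^me^{\gamma\phi}\Big(\frac{\LL u}{u^{m-1}}-\frac{\LL v}{v^{m-1}}+B(v,u)-\gamma D\Big).
\end{equation}
Taking $\gamma=0$ and testing with $(-\ve-\phi)_+$ yields the {\it comparison principle}: if $u^{1-m}\LL u\geq v^{1-m}\LL v$ in a bounded domain and $\liminf u/v\geq1$ at its boundary, then $u\geq v$.

\begin{lemma}\label{lH}
If \eqref{go} has a positive solution, then \eqref{H} holds.
\end{lemma}

\begin{proof}
By \eqref{pic}, $Q(\varphi)\geq c\int_{A(2,3)}|\varphi|^m$ for $\varphi$ compactly supported in $\Omega$. Suppose \eqref{H} fails. Then there are $s_n\uparrow1$ and $R_n\to\infty$ such that the first Dirichlet eigenvalue of $\LL\varphi=\lambda|x|^{-m}\varphi^{m-1}$ in $A(s_n,R_n)$ lies in $[-\|\mu\|_\infty,0)$. Normalise the positive eigenfunction by $\max_{|x|\leq2}\varphi_n=1$. By the Harnack inequality and the boundary estimates, the $\varphi_n$ are uniformly Lipschitz in $\{|x|\leq2\}$. Hence $\ve_n=2\max_{|x|\leq1}\varphi_n\to0$ and, by Harnack again, $\varphi_n\geq c$ in $A(2,3)$. The function $\tilde\varphi_n=(\varphi_n-\ve_n(2-|x|)_+)_+$ has compact support in $\Omega$ and $Q(\tilde\varphi_n)\leq Q(\varphi_n)+o(1)\leq o(1)$, a contradiction.
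\end{proof}

From now on we assume \eqref{H}, and fix $\max\{r_0,\frac12\}<r_1<r_2<1$. By the Allegretto--Piepenbrink theorem \cite[Theorem 2.3]{PTT}, $\LL v=0$ has a positive solution in $\Omega_{r_0}$. Its multiples are upper barriers, so the Dirichlet problem with nonnegative data is solvable in every annulus $A(r,R)$ with $r\geq r_1$.

Let $g^{(n)}$ be the solution in $A(r_1,n)$ equal to $1$ on $S_{r_1}$ and to $0$ on $S_n$. These functions increase to a solution $g$ in $\Omega_{r_1}$, the solution of minimal growth (see \cite{FP}). For $s\geq r_1$, let $h^{(s)}$ be a positive solution in $\Omega_s$ which vanishes on $S_s$, obtained as a limit of normalised solutions in $A(s,n)$. We put $h=h^{(r_1)}$. If $u$ is a positive continuous supersolution in an exterior domain, comparison with $g^{(n)}$ and $h^{(s)}$ shows that
\begin{equation}\label{mono}
r\mapsto\min_{S_r}\frac ug\ \mbox{ is nondecreasing},\qquad r\mapsto\min_{S_r}\frac u{h^{(s)}}\ \mbox{ is nonincreasing},
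\end{equation}
the latter provided that the domain of $u$ contains $\overline\Omega_s$.

\begin{lemma}\label{llev}
Let $u,v$ be positive solutions of $\LL=0$ in an open set. Suppose that $\phi$ is proper over an open interval $I$, that is, compact subsets of $I$ have compact preimages. Then the image of the measure $v^mD\,dx$ under $\phi$ has a density $j$ on $I$, and
$$
e^{-(m-2\theta)\tau}j(t)\leq j(t+\tau)\leq e^{-2\theta\tau}j(t)\quad\mbox{ for }\tau\geq0,\ \ t,t+\tau\in I .
$$
\end{lemma}

\begin{proof}
Test \eqref{id}, for $\gamma=0$, with $\chi(\phi)$, where $0\leq\chi\in C_c^\infty(I)$. We get $\int\chi'(\phi)v^mD=\int\chi(\phi)v^mB(v,u)$. Thus the image measure satisfies $2\theta j\leq-j'\leq(m-2\theta)j$ as a distribution.
\end{proof}

The next lemma is our substitute for the superposition principle.

\begin{lemma}\label{l3}
Let $r<s<R$ and let $\zeta,v_1,v_2$ be positive solutions of $\LL=0$ in $A(r,R)$. Assume that $\limsup\zeta/v_1\leq1$ at $S_r$ and $\limsup\zeta/v_2\leq1$ at $S_R$. Then $\zeta\leq C_m\max\{v_1,v_2\}$ at some point of $S_s$, where $C_m$ depends only on $m$.
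\end{lemma}

\begin{proof}
Let $\phi^{(i)}=\log(\zeta/v_i)$, and suppose that $\phi^{(1)},\phi^{(2)}>T\geq3$ on $S_s$. Put $O_1=A(r,s)$, $O_2=A(s,R)$ and
$$
E_i(t)=\int_{O_i\cap\{t<\phi^{(i)}<t+1\}}\zeta^mD(\zeta,v_i).
$$
On $O_i$ the function $\phi^{(i)}$ is proper over $(0,T)$ and takes all values in this interval. Lemma \ref{llev} gives $E_i(T-1)\geq e^{2\theta(T-2)}E_i(1)>0$.

Let $\chi(t)=\min\{(t-1)_+^2,1\}$ and $\varphi=\zeta\chi(\phi^{(i)})$ in $O_i$. This is a compactly supported Lipschitz function in $A(r,R)$. Where $1<\phi^{(i)}<2$ we have $\xi_\varphi-\xi_\zeta=(\chi'/\chi)\nabla\phi^{(i)}$, so that by \eqref{vec}
$$
\varphi^mB(\varphi,\zeta)\lesssim\zeta^m\chi^m(\chi'/\chi)^{\max\{m,2\}}D(\zeta,v_i)\lesssim\zeta^mD(\zeta,v_i).
$$
Hence \eqref{pic} with $u=\zeta$ gives $Q(\varphi)\lesssim E_1(1)+E_2(1)$. With $u=v_i$ it gives $Q(\varphi)\gtrsim E_i(T-1)$ for $i=1,2$. This bounds $T$ in terms of $m$.
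\end{proof}

\begin{lemma}\label{lflux}
Let $\LL u=\sigma u^{m-1}$ with $\sigma\geq0$ and $u$ regular, and let $\LL v=0$, $v>0$, in an annulus. Suppose that $v=0<u$ on one boundary sphere $\Gamma$. If $\eta\geq0$ is Lipschitz, equals $1$ near $\Gamma$ and vanishes near the other sphere, then
\begin{equation}\label{flux}
\int\eta\,v^mz\,(\sigma+\theta D)\leq\int J\cdot\nabla\eta .
\end{equation}
The same holds in an exterior domain for $v=g$, with $\eta=1$ near infinity.
\end{lemma}

\begin{proof}
By \eqref{id}, $-{\rm div}J\geq v^mz(\sigma+\theta D)$. Test this with $\eta\chi(\phi)$, where $\chi\geq0$ is nonincreasing and vanishes near $+\infty$. The term containing $\chi'$ is nonpositive, and we let $\chi\uparrow1$. For $v=g$, apply the result to $g^{(n)}$ and use Fatou's lemma.
\end{proof}

\begin{lemma}\label{lgh}
One has $h^{(s)}/g\to\infty$ at infinity. Every positive solution of $\LL v=0$ in an exterior domain is comparable at infinity to $g$ or to $h$. In particular, $h^{(s)}\asymp h$ at infinity.
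\end{lemma}

\begin{proof}
By \eqref{mono} and \eqref{grad}, a positive solution $v$ satisfies either $v\asymp g$ or $v/g\to\infty$. Suppose that the first alternative holds for $v=h^{(s)}$, and fix $T>\sup\log(v/g)$. The function $\log(v/g^{(n)})$ is proper over $\R$ in $A(s,n)$, and it converges in $C^1_{loc}$ to a nonconstant function. By Lemma \ref{llev}, for large $n$ the sets $E_n=\{T<\log(v/g^{(n)})<T+1\}$ satisfy
$$
\int_{E_n}(g^{(n)})^mD(v,g^{(n)})\geq c>0 .
$$
These sets escape to infinity. By the last expression in \eqref{vec}, the integral is at most
$$
C\int_{E_n}g^mD(v,g)+C\int_{E_n}(g^{(n)})^mD(g,g^{(n)}).
$$
Apply \eqref{flux}, with a fixed $\eta$, to the pairs $(v,g)$ and $(g,g^{(n)})$. The first term is bounded by the tail of a convergent integral. The second tends to zero because $g^{(n)}\to g$ in $C^1_{loc}$. This contradiction proves the first claim.

Now let $v,\tilde v$ be positive solutions with $v/g\to\infty$. Fix a large $r$, a multiple $v_1$ of $g$ with $v_1\geq v$ on $S_r$, and then $s>r$ with $v>C_mv_1$ on $S_s$. For $R>s$, Lemma \ref{l3} with $\zeta=v$ and $v_2=\tilde v\max_{S_R}(v/\tilde v)$ gives $\max_{S_R}(v/\tilde v)\geq c$. Thus $v\gtrsim\tilde v$. Applying this to $(v,h)$ and $(h,v)$ completes the proof.
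\end{proof}

For a positive solution $v$ of $\LL v=0$, set $\omega_0=|x|^{2-m}$ if $m\leq2$ and $\omega_0=|\xi_v|^{m-2}$ if $m>2$. Then $\omega\gtrsim\omega_0$ wherever $u$ and $v$ satisfy \eqref{grad}. For $m>2$ the next lemma is essentially due to Damascelli and Sciunzi \cite{DS1}. We include their argument because we need constants which are uniform in $v$.

\begin{lemma}\label{lsob}
Assume \eqref{ND}. There is $\nu>2$ with the following property. Let $A=A(r,R)$, with $R/r$ in a fixed compact subset of $(1,\infty)$, and let $v$ be a positive solution of $\LL v=0$ in an annulus larger than $A$ by a fixed factor at both ends. Then every Lipschitz function $\psi$, with mean $\psi_A$, satisfies
$$
\Big(r^{-N}\int_A|\psi-\psi_A|^\nu\Big)^{2/\nu}\lesssim r^{m-N}\int_A\omega_0|\nabla\psi|^2 .
$$
\end{lemma}

\begin{proof}
For $m\leq2$ this is the Sobolev--Poincar\'e inequality. Let $m>2$ and rescale so that $r=1$, $v\asymp1$. Then $f=\Delta_mv$ satisfies $|f|\asymp1$ and $|\nabla f|\lesssim1$. By Lou's theorem \cite{Lou}, a bounded right-hand side of the $m$-Laplace equation vanishes a.e.\ on $\{\nabla v=0\}$. Hence this set is null. Outside it $v$ is $C^2$ and ${\rm div}({\bf A}\nabla\partial_iv)=\partial_if$, where ${\bf A}$ is symmetric with eigenvalues comparable to $|\nabla v|^{m-2}$.

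Test with $\eta^2\,{\rm sgn}(\partial_iv)(|\partial_iv|^{1/2}-\ve)_+$, where $\eta$ is a cut-off for a small ball $B_t(x)$, $x\in A$. Young's inequality and $\ve\to0$ give $\int_{B_t(x)}|\nabla v|^{m-5/2}|\nabla^2v|^2\lesssim t^{N-2}$. Since $|\nabla v|^{m-2}|\nabla^2v|\gtrsim|f|\gtrsim1$, we get $\int_{B_t(x)}|\nabla v|^{3/2-m}\lesssim t^{N-2}$. By H\"older's inequality,
$$
\int_{B_t(x)}\omega_0^{-1}\lesssim t^{N-2+2\delta},\qquad\delta=\frac1{2m-3}.
$$
Therefore $\int_A\omega_0(y)^{-1}|x-y|^{2-N-\delta}dy\lesssim1$, and
$$
|\psi(x)-\psi_A|^2\lesssim\Big(\int_A\frac{|\nabla\psi(y)|}{|x-y|^{N-1}}dy\Big)^2\lesssim\int_A\frac{\omega_0|\nabla\psi|^2(y)}{|x-y|^{N-\delta}}dy .
$$
The claim follows from Minkowski's inequality for any $\nu\in(2,\frac{2N}{N-\delta})$.
\end{proof}

Let $A_k=A(r_22^k,2^{k+1})$, $k\geq0$, and let $\|\cdot\|_{\nu,k}$ be the $L^\nu$ norm on $A_k$ for the normalised measure. Given a positive solution $v$ in $\Omega_{r_1}$, put $a_k(v)=2^{k(N-m)}v(2^k)^m$. Suppose that $\psi$ vanishes on $\{|x|\leq2^l\}$ or on $\{|x|\geq2^l\}$. Chaining the overlapping annuli from $A_l$ to $A_k$ and using H\"older's inequality, we get
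\begin{equation}\label{chain}
\|\psi\|_{\nu,k}^d\lesssim\Big(\sum_{i=\min\{k,l\}}^{\max\{k,l\}}a_i(v)^{-\frac1{d-1}}\Big)^{d-1}\mathcal E_d(\psi)\quad\mbox{ for some }\nu>d,
\end{equation}
in each of the following two cases:
\begin{itemize}
\item \eqref{ND} holds, $d=2$ and $\mathcal E_2(\psi)=\int v^m\omega_0|\nabla\psi|^2$ (by Lemma \ref{lsob});
\item $d=m>2$ and $\mathcal E_m(\psi)=\int v^m|\nabla\psi|^m$ (by the usual Sobolev--Poincar\'e inequality).
\end{itemize}

\section{A priori estimates for general Hardy potentials}

We first replace an arbitrary solution by a regular one.

\begin{lemma}\label{lreg}
If \eqref{go} has a positive solution, then there are an admissible $U$ with $w_U$ bounded and a regular function $u$ such that
\begin{equation}\label{reg}
u\asymp U(|x|),\qquad\LL u\gtrsim w_U(|x|)\,|x|^{-m}u^{m-1}\quad\mbox{ in }\Omega_3 .
\end{equation}
\end{lemma}

\begin{proof}
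Let $\tilde u$ be a solution, and let $\tilde U(r)=\min_{S_r}\tilde u$ for $r\geq2$, extended by a constant to $[1,2]$. By \eqref{mono} and Lemma \ref{lgh}, $\tilde U$ is admissible, hence doubling. Thus $I_\alpha*\tilde u^p\geq K:=cK_{\tilde U}$ in $\Omega_2$. Put $f(x,t)=Kt^q$ if $\kappa>0$, and $f(x,t)=K\tilde U^{-\kappa}t^{m-1}$ if $\kappa\leq0$. The equation $\LL u=f(x,u)$ in $\Omega_2$ has the supersolution $\tilde u$ and a subsolution $\ve g\leq\tilde u$. By exhaustion it has a solution $u$ between them. Define $U$ from $u$ in the same way, starting at $r=3$. It is admissible and $U\lesssim\tilde U$.

Let $\sigma=u^{1-m}f(x,u)$. By \eqref{pic} with a standard cut-off, $\int_{A(r,2r)}\sigma\lesssim r^{N-m}$ for $r\geq3$. If $\kappa\leq0$, then $\sigma$ is doubling, so $\sigma\lesssim|x|^{-m}$. If $\kappa>0$, the weak Harnack inequality \cite{Tr} gives $u\lesssim U$ on half of $A(r,2r)$, whence $\sigma\leq KU^{-\kappa}\lesssim|x|^{-m}$. In both cases $u$ is regular, $u\asymp U$ and $w_U\lesssim|x|^m\sigma\lesssim1$.
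\end{proof}

For doubling $U$ and $r\geq2$ we have
\begin{equation}\label{wlow}
w_U\gtrsim r^{m+\alpha}U^{p-\kappa},\qquad w_U\geq r^{m+\alpha-N}U^{-\kappa}M(r),\quad\mbox{ where }M(r)=\int_1^rU^pt^{N-1}dt .
\end{equation}
These bounds give the restrictions which do not depend on $\mu$; compare \cite[Theorem 3.3]{GKS}.

\begin{lemma}\label{lexp}
Let $U$ be doubling and $w_U$ bounded. Then $p>\kappa$. If $\kappa\geq0$, then either $p(N-m-\alpha)>N\kappa$, or $\kappa=0$ and $\alpha=N-m$.
\end{lemma}

\begin{proof}
Since $K_U$ is finite, $U\lesssim r^{-\alpha/p}$, and the first bound in \eqref{wlow} forces $p>\kappa$. If $\kappa=0$, the second gives $\alpha\leq N-m$. If $\kappa>0$, it gives $M^{-p/\kappa}M'\gtrsim r^{N-1-p(N-m-\alpha)/\kappa}$, and the left-hand side is integrable at infinity.
\end{proof}

The main step is to bound the flux in \eqref{flux} by the increment of $u/v$. This needs a weak Harnack inequality for differences. Such inequalities go back to \cite{DS2}; see \cite{Le} for recent progress when $m<2$. For $m<2$ we have no control on the integrability of $\omega$. We avoid the problem by using cut-offs which are functions of $v$, and this is possible at the scales where $v$ varies enough.

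Let $v$ be $g$ or $h^{(4)}$, and let $C_0\geq1$ bound the oscillation of $\log v$ on large spheres. Fix a large integer $L$. If $m\geq2$, every index $k$ is called {\it good}. If $m<2$, we call $k$ good if
$$
|\log v(r)-\log v(2^k)|\geq100\,C_0\quad\mbox{ for some }r\in[2^k,2^{k+L}],
$$
and {\it bad} otherwise. For $i\leq k$ in a run of consecutive bad indices we have
\begin{equation}\label{bad}
\Big|\log\frac{v(2^k)}{v(2^i)}\Big|\leq100\,C_0\Big(1+\frac{k-i}L\Big),\qquad\mbox{ hence }\quad\frac{a_k(v)}{a_i(v)}\gtrsim2^{(N-m)(k-i)/2}.
\end{equation}
Here we used that $m<2\leq N$ and that $L$ is large.

\begin{lemma}\label{lhar}
Assume \eqref{ND}. Let $v$ be as above, and let $u$ be regular with $\LL u\geq0$ in $\Omega_3$. For every large good $k$ there is a Lipschitz function $0\leq\eta\leq1$, equal to $0$ for $|x|\leq2^k$ and to $1$ for $|x|\geq2^{k+L}$, such that
$$
\int|J||\nabla\eta|\lesssim a_k(v)\,|z_{k+L}-z_k| .
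$$
\end{lemma}

\begin{proof}
Let $\psi=z-\min\{z_k,z_{k+L}\}+\ve$, which is positive in $A(2^k,2^{k+L})$ by \eqref{mono}. Rescale so that this annulus is $A(1,2^L)$ and $v\asymp1$. Then ${\rm div}J\leq0$, $|J|\asymp\omega|\nabla\psi|$ and $J\cdot\nabla\psi\asymp\omega|\nabla\psi|^2$. Testing with $\chi^2\psi^{\gamma-1}$, where $\chi$ has compact support, gives
\begin{equation}\label{cac}
\int\chi^2\psi^{\gamma-2}\omega|\nabla\psi|^2\lesssim\frac1{(1-\gamma)^2}\int\psi^\gamma\omega|\nabla\chi|^2\quad\mbox{ for all }\gamma<1 .
\end{equation}

Let $\ell=-50+\frac{100}L\log_2|x|$ if $m\geq2$, and $\ell=-50\pm C_0^{-1}\log(v/v(1))$ if $m<2$. With the right choice of sign, $\ell(R)=50$ for some $R\leq2^L$. In both cases $\ell$ oscillates by at most $1$ on each sphere, and
\begin{equation}\label{ell}
|\nabla\ell|+\omega|\nabla\ell|^2\lesssim1 .
\end{equation}
Choose $1<r'<r''<R$ with $\ell(r')=-10$, $\ell(r'')=10$ and $|\ell(r)|\leq10$ in between. By \eqref{ell}, the ratio $r''/r'$ stays away from $1$, so Lemma \ref{lsob} applies to $A=A(r',r'')$. The sets $O_t=A\cap\{|\ell|<t\}$, $t\leq8$, are relatively compact in $A$, and $O_2$ contains a sphere centred at the origin.

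Take $\gamma=0$ and $\chi=(20-|\ell|)_+$ on $A(1,R)$ in \eqref{cac}. With Lemma \ref{lsob}, this gives $\int_A|\log\psi-\lambda|\lesssim1$, where $\lambda$ is the mean of $\log\psi$ on $A$. Next fix $\bar\gamma<1$ with $\bar\gamma\nu/2=1+\delta\in(1,2)$. Applying Lemma \ref{lsob} to $\chi\psi^{\gamma/2}$, with $\chi$ a function of $\ell$, and using \eqref{cac} and \eqref{ell}, we obtain
$$
\Big(\int_{O_t}\psi^{\gamma\nu/2}\Big)^{2/\nu}\leq\frac C{(t'-t)^2}\int_{O_{t'}}\psi^\gamma\qquad(3\leq t<t'\leq8,\ \ \gamma\leq\bar\gamma),
$$
with $C$ independent of $\gamma$. Moser iteration then gives
$$
\|f\|_{L^b(O_t)}\leq\big[C(t'-t)^{-C}\big]^{\frac1\gamma-\frac1b}\|f\|_{L^\gamma(O_{t'})},\qquad0<\gamma\leq\min\{1,b/2\},
$$
for $(f,b)=(e^{-\lambda}\psi,1+\delta)$ and for $(f,b)=(e^\lambda/\psi,\infty)$. The Bombieri--Giusti lemma \cite[Lemma 2.2.6]{SC} states that these inequalities, together with $|O_8\cap\{\log f>s\}|\leq C/s$ for $s>0$, imply $\|f\|_{L^b(O_3)}\lesssim1$. Hence, using \eqref{mono},
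$$
\|\psi\|_{L^{1+\delta}(O_3)}\lesssim\inf_{O_3}\psi\leq|z_{k+L}-z_k|+\ve .
$$
Finally let $\eta=\min\{\ell_+,1\}$ in $A$, extended by $0$ inside and by $1$ outside. By \eqref{ell} and \eqref{cac} with $\gamma=1-\delta$,
$$
\int|J||\nabla\eta|\lesssim\Big(\int_{O_2}\psi^{-1-\delta}\omega|\nabla\psi|^2\Big)^{\frac12}\Big(\int_{O_2}\psi^{1+\delta}\Big)^{\frac12}\lesssim\|\psi\|_{L^{1+\delta}(O_3)} .
$$
It remains to let $\ve\to0$ and scale back.
\end{proof}

From now on $a_k=a_k(g)$, $b_k=a_k(h)$ and $\Sigma_k=\sum_{i=0}^k1/a_i$. Thus $\rho_k\asymp a_k\Sigma_k\geq1$. The next lemma shows that $\rho$ can equally be computed from $h$.

\begin{lemma}\label{lrho}
Assume \eqref{ND}. Then $\Sigma_k\to\infty$,
\begin{equation}\label{rho}
\frac{\Sigma_i}{\Sigma_k}\lesssim\Big(\frac{h_i/g_i}{h_k/g_k}\Big)^{m-2\theta}\ \mbox{ for }i\geq k,\qquad\mbox{ and }\qquad\rho_k\asymp b_k\sum_{i\geq k}\frac1{b_i}.
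\end{equation}
\end{lemma}

\begin{proof}
Take $(u,v)=(h,g)$. Then $\phi$ is proper over $\R$ in $\Omega_{r_1}$, and $\phi_k$ increases to infinity with bounded steps. Let $j$ be the density in Lemma \ref{llev}. We claim that $\Sigma_k\asymp1/j(\phi_k)$.

For a suitable $C$ and large $k$, the function $\psi=\min\{(\phi-\phi_k+C)_+,1\}$ equals $1$ on $A_k$ and vanishes for $|x|\leq1$. So \eqref{chain} gives $1\lesssim\Sigma_k\,j(\phi_k)$. In the other direction, Lemmas \ref{lflux} and \ref{lhar} give, for large good $i$,
$$
z_i\,j(\phi_i)\lesssim\int_{|x|>2^{i+L}}g^mzD\lesssim a_i(z_{i+L}-z_i),\qquad\mbox{ so }\quad\frac1{a_i}\lesssim\int_{\phi_i}^{\phi_{i+L}}\frac{dt}{j(t)}.
$$
By \eqref{bad}, the sum of $1/a_i$ over a bad run is controlled by the term just before the run. As $1/j$ grows exponentially, summation gives $\Sigma_k\lesssim1/j(\phi_k)$.

The claim and Lemma \ref{llev} yield the first two assertions. Since $1/b_i\asymp(\Sigma_i-\Sigma_{i-1})e^{-m\phi_i}$, it follows that
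$$
\sum_{i\geq k}\frac1{b_i}\lesssim e^{-m\phi_k}\sum_{i\geq k}(\Sigma_i-\Sigma_{i-1})\Big(\frac{\Sigma_k}{\Sigma_i}\Big)^{\frac m{m-2\theta}}\lesssim e^{-m\phi_k}\Sigma_k .
$$
For the reverse bound, sum only up to the first $i$ with $\Sigma_i\geq2\Sigma_k$. On that range $\phi_i-\phi_k$ is bounded, again by the claim.
\end{proof}

Let $U$ be admissible and $w=w_U$. We say that $U$ satisfies $(P_g)$ if, for every $T>1$, the sums $\sum_{k\in I}\rho_kw_k$ are uniformly bounded over all finite intervals $I$ of integers on which $U_k/g_k$ varies by a factor at most $T$. Property $(P_h)$ is defined in the same way with $U_k/h_k$. Condition \eqref{crit} amounts to
\begin{equation}\label{disc}
\sum_{i\leq k}\rho_iw_i\frac{U_i}{g_i}\lesssim\frac{U_k}{g_k},\qquad\sum_{i\geq k}\rho_iw_i\frac{U_i}{h_i}\lesssim\frac{U_k}{h_k}.
\end{equation}
This clearly implies $(P_g)$ and $(P_h)$. Conversely, $U/g$ is comparable to a nondecreasing function and $U/h$ to a nonincreasing one. Grouping the indices according to the dyadic size of these functions, we see that $(P_g)$ and $(P_h)$ imply \eqref{disc}. The same grouping shows that, for any $\delta>0$,
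\begin{equation}\label{sum}
\begin{aligned}
(P_g)\ \mbox{ and }\ w_U\gtrsim(U/g)^\delta w_g\ &\Longrightarrow\ \WW(g)<\infty,\\
(P_h)\ \mbox{ and }\ w_U\gtrsim(h/U)^\delta w_h\ &\Longrightarrow\ \WW(h)<\infty .
\end{aligned}
\end{equation}

\begin{proposition}\label{pnec}
Assume \eqref{ND}, and let $u,U$ be as in Lemma \ref{lreg}. Then
\begin{enumerate}
\item[\rm(i)] $U$ satisfies $(P_g)$;
\item[\rm(ii)] if $\alpha<N-m$, then $U$ satisfies $(P_h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to consider indices larger than a fixed number.

(i) Take $v=g$ and $e_k=a_k^{-1}\sum_{i\geq k}a_iw_iz_i$, which is finite by \eqref{flux} and \eqref{reg}. Consecutive terms of the series are comparable. Hence Lemmas \ref{lflux} and \ref{lhar} give $e_k\lesssim z_{k+L}-z_k$ for good $k$. Also $e_{k+1}\lesssim e_k$, and $e_k$ decays geometrically along bad runs by \eqref{bad}. Therefore
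$$
\sum_{i\leq n}\rho_iw_iz_i\lesssim\sum_{k\leq n}e_k\lesssim z_n .
$$
Since $z_i\asymp(U_i/g_i)^\theta$, this implies $(P_g)$.

(ii) Take $v=h^{(4)}\asymp h$ and use $1-\eta$ in \eqref{flux}. For good $k$ we get $b_k^{-1}\sum_{i\leq k}b_iw_iz_i\lesssim z_k-z_{k+L}$. Summing over good $k\geq n$ gives
$$
\sum_{i\geq n}\tilde\rho_iw_iz_i\lesssim z_n,\qquad\mbox{ where }\ \tilde\rho_i=b_i\sum_{k\geq i,\ k\ {\rm good}}\frac1{b_k}.
$$
So $\sum_I\tilde\rho_iw_i\leq C(T)$ for the intervals $I$ in $(P_h)$. By \eqref{rho} and \eqref{bad} we have $\rho_i\lesssim1+\tilde\rho_i$, and $\tilde\rho_i\geq1$ for good $i$. It remains to bound the sum of $w_k$ over the bad indices in $I$.

Let $[k_1,k_2]$ be a maximal bad run in $I$. On it, $|\log(U_k/U_i)|\leq C(T)+100\,C_0|k-i|/L$. For $k\in[k_1,k_2]$ and $L$ large,
$$
w_k\lesssim2^{k(m+\alpha-N)}U_k^{-\kappa}\sum_{i\leq k_1}2^{iN}U_i^p+2^{km}U_k^{-\kappa}\sum_{i>k_1}2^{i\alpha}U_i^p
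\lesssim2^{-c(k-k_1)}w_{k_1}+2^{-c(k_2-k)}w_{k_2}.
$$
Here we used that $m+\alpha-N<0$, and that the terms $k_1<i<k_2$ of the last sum are together dominated by the term $i=k_2$. Thus the run contributes at most $C(w_{k_1}+w_{k_2})$. Each of $k_1,k_2$ is either an endpoint of $I$ or adjacent to a good index of $I$. Since $w$ is bounded and doubling, $(P_h)$ follows.
\end{proof}

Without \eqref{ND}, a weaker estimate follows from barriers. Let $\LL v=0$ and $\tilde v=v\exp\Psi(\log v)$, where $\Psi$ is $C^2$ and $\delta:=-\Psi'<1$. The chain rule gives
\begin{equation}\label{bar}
\frac{\LL\tilde v}{\tilde v^{m-1}}=\big[(1-\delta)^{m-1}-1\big]\frac{\mu}{|x|^m}+(m-1)(1-\delta)^{m-2}\big[\delta(1-\delta)+\delta'\big]|\xi_v|^m .
\end{equation}

\begin{lemma}\label{lbar}
Let $u,U$ be as in Lemma \ref{lreg}, and let $v$ be $g$ or $h^{(4)}$. Assume that $v(R)\lesssim(R/r)^{-\ve}v(r)$ for large $R\geq r$, where $\ve>0$. Then $w_U(2^k)\lesssim|\phi_{k+L}-\phi_k|$ for some $L$ and all large $k$.
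\end{lemma}

\begin{proof}
Let $S$ be the sphere of radius $2^{k+L/2}$. For large $L$ there is a function $\chi$, with $C^2$ norm bounded independently of $k$, such that $\chi(\log v)$ equals $1$ on $S$ and $0$ on the boundary of $A(2^k,2^{k+L})$. Take $\Psi=c\,w_U(2^k)\chi$ with $c$ small. By \eqref{bar}, \eqref{grad} and \eqref{reg}, we have $\tilde v^{1-m}\LL\tilde v\leq u^{1-m}\LL u$ in this annulus. Comparison gives $\min_S\phi\geq\min\{\phi_k,\phi_{k+L}\}+c\,w_U(2^k)$, and we conclude by \eqref{mono}.
\end{proof}

\section{Construction of solutions}

We first perturb a solution of $\LL\zeta=0$ on an annulus of arbitrary size, by a De Giorgi iteration which runs over all scales at once.

\begin{lemma}\label{ldg}
Let $d$ be as in one of the two cases of \eqref{chain}. Let $\zeta$ be a positive solution of $\LL\zeta=0$ in $\Omega_{r_1}$, let $w>0$ be doubling, and let $0\leq k_1<k_2\leq\infty$. For $k_1\leq k\leq k_2$ put
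$$
\varrho_k=a_k(\zeta)\min\Big\{\sum_{i=k_1}^ka_i(\zeta)^{-\frac1{d-1}},\ \sum_{i=k}^{k_2}a_i(\zeta)^{-\frac1{d-1}}\Big\}^{d-1}.
$$
There is $\ve_0>0$, independent of $\zeta,k_1,k_2$ and depending on $w$ only through its doubling constant, with the following property. If $\sum_k(\varrho_kw_k)^{1/(d-1)}\leq\ve_0$, then $\LL v=w|x|^{-m}v^{m-1}$ has a solution in $A(2^{k_1},2^{k_2})$ with $\zeta\leq v\leq2\zeta$.
\end{lemma}

\begin{proof}
By exhaustion we may assume $k_2<\infty$. Let $0\leq\chi\leq1$ be continuous, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. The equation $\LL v=w|x|^{-m}\chi(v/\zeta)v^{m-1}$ has a solution with $\zeta\leq v\leq3\zeta$ and $v=\zeta$ on the boundary. Since $\varrho_k\geq1$, we have $w\lesssim1$, so \eqref{grad} holds for $v$ up to the boundary. We must show that $\phi=\log(v/\zeta)\leq\log2$.

For $t\geq0$ let $\psi_t=(\phi-t)_+$, extended by zero. Identity \eqref{id} for the pair $(v,\zeta)$ and $\gamma=m$ gives $-{\rm div}(v^mZ)\leq w|x|^{-m}v^m$. Hence $\mathcal E_d(\psi_t)\lesssim\int w|x|^{-m}\zeta^m\psi_t$, where $\mathcal E_d$ is formed with $\zeta$. Put $c_k=a_k(\zeta)/\varrho_k$ and $\tau_k=\varrho_kw_k$. By \eqref{chain},
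$$
Y(t):=\max_kc_k\|\psi_t\|_{\nu,k}^d\leq C_1\sum_kc_k\tau_k\|\psi_t\|_{1,k}.
$$
Suppose that $Y(t)\leq\lambda\delta^d$ for some $\lambda,\delta>0$. Since $\psi_{t+\delta}\leq\min\{\psi_t,\delta^{1-\nu}\psi_t^\nu\}$, we have
$$
\|\psi_{t+\delta}\|_{1,k}\leq\delta\min\big\{(\lambda/c_k)^{1/d},(\lambda/c_k)^{\nu/d}\big\}.
$$
With $\ve=\min\{\frac14,\frac\nu d-1\}$, it follows that
$$
Y(t+\delta)\leq C_1\lambda\delta\,\Theta(\lambda),\qquad\Theta(\lambda):=\sum_k\tau_k\min\Big\{\frac{c_k}\lambda,\frac\lambda{c_k}\Big\}^\ve .
$$
For $i\in\mathbb Z$ let $\delta_i=(4C_1\Theta(2^{-i}))^{1/(d-1)}$. The ratio $\delta_i^d/\delta_{i+1}^d$ lies between $2^{-1/2}$ and $2^{1/2}$, so
$$
Y(t)\leq2^{-i}\delta_i^d\quad\Longrightarrow\quad Y(t+\delta_i)\leq2^{-i-1}\delta_{i+1}^d .
$$
The quantity $2^{-i}\delta_i^d$ tends to $\infty$ as $i\to-\infty$, so the induction can be started at $t=0$. It tends to $0$ as $i\to+\infty$. Hence
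$$
\sup\phi\leq\sum_{i\in\mathbb Z}\delta_i\lesssim\sum_k\tau_k^{1/(d-1)}\leq\ve_0,
$$
where we used $d\geq2$. It suffices to take $\ve_0$ small.
\end{proof}

\begin{proposition}\label{pex}
Let $U$ be admissible with $w=w_U$ bounded. Then \eqref{go} has a solution $u\asymp U(|x|)$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] \eqref{ND}, $(P_g)$ and $(P_h)$ hold;
\item[\rm(ii)] for every $T$, the intervals $I$ in $(P_g)$ and $(P_h)$ have bounded length;
\item[\rm(iii)] $m>2$, $U=g$ and $\sum_k(a_kw_k)^{\frac1{m-1}}\sum_{i\leq k}a_i^{-\frac1{m-1}}<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to find a locally Lipschitz $v\asymp U$ with
\begin{equation}\label{goal}
\LL v\geq\ve w|x|^{-m}v^{m-1}\quad\mbox{ in }\Omega
\end{equation}
for some $\ve>0$. Indeed, then $\LL v\gtrsim(I_\alpha*v^p)v^q$. Since $p+q>m-1$ by Lemma \ref{lexp}, a small multiple of $v$ solves \eqref{go}. In case (iii), apply Lemma \ref{ldg} to $\ve w$ with $\zeta=g$, $d=m$, $k_1=0$ and $k_2=\infty$. We treat (i) and (ii) in three steps.

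\noindent{\bf Step 1:} for each $k\geq0$ there is a positive solution $\zeta^{(k)}$ of $\LL=0$ in $\Omega_{r_1}$ such that, uniformly in $k$,
\begin{equation}\label{zeta}
\zeta^{(k)}\asymp U_k\,g/g_k\ \mbox{ for }1\leq|x|\leq2^k,\qquad\zeta^{(k)}\asymp U_k\,h/h_k\ \mbox{ for }|x|\geq2^k .
\end{equation}
For large $R$, solve $\LL\zeta=0$ in $A(r_1,R)$ with $\zeta=g/g_k$ on $S_{r_1}$ and $\zeta=h/h_k$ on $S_R$. By comparison, $\zeta\geq\max\{g/g_k,h/h_k\}$. By Lemma \ref{l3} and \eqref{grad}, $\zeta\lesssim1$ on $S_{2^k}$. Comparison on the two sides of this sphere gives the upper bounds. Now let $R\to\infty$ along a sequence and multiply by $U_k$.

\noindent{\bf Step 2:} local solutions. As $U$ is admissible, $\zeta^{(k)}\gtrsim U$ in $\Omega$, and $\zeta^{(k)}\leq C_2U$ for $\max\{1,2^{k-1}\}\leq|x|\leq2^{k+1}$. Fix a large $T$. Let $k_1<k<k_2$ be the nearest integers $i\geq0$ at which $\zeta^{(k)}(2^i)>TU_i$, with $k_1=0$ or $k_2=\infty$ if there is none. By \eqref{zeta}, $U/g$ varies by a factor at most $CT$ on $[k_1,k]$, and so does $U/h$ on $[k,k_2]$.

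In case (i) take $d=2$. Then $\varrho_i\lesssim\rho_i$ by \eqref{zeta} and \eqref{rho}. In case (ii) take $d=\max\{m,2\}$. Then $k_2-k_1$ is bounded, and hence so is $\varrho_i$. In both cases Lemma \ref{ldg} applies to $\ve w$ with $\ve$ independent of $k$. It gives $v^{(k)}$ which satisfies \eqref{goal} with equality in $A(2^{k_1},2^{k_2})$, and $\zeta^{(k)}\leq v^{(k)}\leq2\zeta^{(k)}$.

\noindent{\bf Step 3:} gluing. Put $v^{(k)}=+\infty$ outside its annulus, and let $v=\inf_kv^{(k)}$. Then $U\lesssim v\leq2C_2U$. Let $B$ be a ball with closure in $\Omega$ and radius at most $1$. If the boundary of the annulus of $v^{(k)}$ meets $B$, then $v^{(k)}\geq cTU>3C_2U$ in $B$, so this function does not affect the infimum there. Hence $v$ is locally the infimum of countably many solutions defined in a common ball, whose logarithms are uniformly Lipschitz in a smaller ball. Thus $v$ is locally Lipschitz and is a locally uniform decreasing limit of finite minima of solutions. It therefore satisfies \eqref{goal}.
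\end{proof}

\section{Proof of the main results}

By Lemma \ref{lH} we may assume \eqref{H} throughout. Whenever \eqref{go} is assumed to have a solution, $u$ and $U$ denote the functions in Lemma \ref{lreg}. Note that $g\lesssim U\lesssim h$. We shall also use that if $V=r^{\beta+o(1)}$ and $p\beta<-\alpha$, then
\begin{equation}\label{pow}
w_V=r^{o(1)}\big(r^{m+\alpha+(p-\kappa)\beta}+r^{m+\alpha-N-\kappa\beta}\big).
\end{equation}
The factor $r^{o(1)}$ is bounded if $V=r^\beta$ and $p\beta\neq-N$. When $\kappa\geq0$ and $p(N-m-\alpha)>N\kappa$, we have
\begin{equation}\label{gam}
\gamma_1:=\max\Big\{\frac\alpha p,\frac{m+\alpha}{p-\kappa}\Big\}<\frac Np<\gamma_0:=\frac{N-m-\alpha}\kappa\leq\infty ,
\end{equation}
and both exponents in \eqref{pow} are negative for $\beta\in(-\gamma_0,-\gamma_1)$.

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Condition \eqref{crit} is equivalent to $(P_g)$ and $(P_h)$, and these imply that $w_U$ is bounded. So Proposition \ref{pex}(i) proves the existence part of Theorem \ref{t1}. In particular, \eqref{go} has a solution if $\WW(V)<\infty$ for some admissible $V$. This gives the existence part of Theorem \ref{t2}(i) and (iii). We next complete the proof of Theorem \ref{t2}.

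(i) Suppose there is a solution. Since $K_U\gtrsim K_g$, we have $w_U\gtrsim(U/g)^{|\kappa|}w_g$. By Proposition \ref{pnec} and \eqref{sum}, $\WW(g)<\infty$.

(ii) Suppose there is a solution. By Lemma \ref{lexp}, $\kappa=0$ and $\alpha=N-m$. Then \eqref{wlow} gives $w_U\gtrsim1$ and $U\lesssim r^{-N/p}$. By $(P_g)$, the function $\rho$ is bounded and the intervals in $(P_g)$ have bounded length. Hence $U/g\gtrsim r^\ve$ for some $\ve>0$, and $g\lesssim r^{-N/p-\ve}$.

Conversely, assume the stated conditions. As $\rho$ is bounded, $\Sigma_k-\Sigma_{k-1}\gtrsim\Sigma_k$. By \eqref{rho}, there is $c>0$ such that $(h/g)(R)\gtrsim(R/r)^c(h/g)(r)$ for $R\geq r$. For small $\delta>0$ the function $V=r^\delta g$ is then admissible, and $w_V\leq\int_1^\infty V^pt^{N-1}dt<\infty$. The intervals in $(P_g)$ and $(P_h)$ have bounded length, so $V$ satisfies \eqref{crit}.

(iii) Suppose there is a solution, and let $\beta^-\leq\beta^+$ be the indices of $g$ and $h$. Since $\Sigma_k\to\infty$, we have $\beta^-\leq\beta_*$, and hence $\rho=r^{o(1)}$. By Lemma \ref{lexp}, \eqref{gam} holds. From $K_U<\infty$ and \eqref{wlow} we get $U\lesssim r^{-\gamma_1}$, and also $U\gtrsim r^{-\gamma_0}$ if $\kappa>0$. So $\beta^-\leq-\gamma_1$ and $\beta^+\geq-\gamma_0$, which leaves three cases.

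\noindent{\bf Case 1:} $[\beta^-,\beta^+]$ meets $(-\gamma_0,-\gamma_1)$. Then $\WW(g^{1-t}h^t)<\infty$ for some $t$, by \eqref{pow}.

\noindent{\bf Case 2:} $\beta^+=-\gamma_0$. Then $\kappa>0$ and $K_h\asymp r^{\alpha-N}\lesssim K_U$, so $w_U\gtrsim(h/U)^\kappa w_h$. By Proposition \ref{pnec} and \eqref{sum}, $\WW(h)<\infty$.

\noindent{\bf Case 3:} $\beta^-=-\gamma_1$. Then $p\beta^->-N$, and Karamata's theorem gives $K_g\asymp\int_r^\infty g^pt^{\alpha-1}dt$. Hence $K_U\gtrsim(U/g)^pK_g$ and $w_U\gtrsim(U/g)^{p-\kappa}w_g$. As before, $\WW(g)<\infty$.

It remains to prove that \eqref{crit} is necessary in Theorem \ref{t1}. For $\alpha<N-m$ this is Proposition \ref{pnec}. For $\alpha\geq N-m$, parts (i) and (ii) above show that $g$ or $r^\delta g$ satisfies \eqref{crit}. \qed

\subsection{Proof of Theorem \ref{t3}}

Replacing $\Lambda$ by one of its powers, we may assume $\Lambda>2$.

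\begin{lemma}\label{lper}
The limits $\beta^\pm$ exist and $g\asymp r^{\beta^-}$. Moreover, either $\beta^-=\beta^+=\beta_*$, or $\beta^-<\beta_*<\beta^+$ and $h\asymp r^{\beta^+}$.
\end{lemma}

\begin{proof}
Applying \eqref{mono} to the solutions $g(\Lambda^{\pm k}\cdot)$ gives $g(\Lambda^{k+l})\asymp g(\Lambda^k)g(\Lambda^l)$ for $k,l\geq0$. By Fekete's lemma, $g\asymp r^{\beta^-}$. Let $y_i=\Lambda^{-i\beta^-}h(\Lambda^i)$. The second part of \eqref{mono}, applied to $h(\Lambda^k\cdot)$, gives
$$
\frac{y_{k+i+l}}{y_{k+i}}\leq C\,\frac{y_{i+l}}{y_i}\quad\mbox{ for all }i,k,l\geq0 .
$$
Taking $i=0$, we see that $y_k^{1/k}\to\Lambda^b$ for some $b\geq0$, so $\beta^+=\beta^-+b$ exists. Multiplying the inequalities for $k=0,l,2l,\dots$ gives $y_{i+l}/y_i\gtrsim\Lambda^{bl}$.

Let $\phi$, $D$ and $j$ refer to the pair $(h,g)$. By \eqref{grad} and \eqref{vec},
\begin{equation}\label{Db}
(|x||\nabla\phi|)^{\max\{m,2\}}\lesssim|x|^mD\lesssim1\ \mbox{ in }\Omega,\qquad\mbox{ while }\quad a_k\asymp2^{km(\beta^--\beta_*)} .
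\end{equation}

Suppose $b>0$, and let $\zeta=h(\Lambda^k\cdot)/h(\Lambda^k)$. There are $C$ and $s$, independent of $k$, such that $\zeta\leq Cg$ on $S_1$ and $\zeta>C_mCg$ on $S_s$. As in the proof of Lemma \ref{lgh}, Lemma \ref{l3} gives $\zeta\gtrsim h$ in $\Omega$, uniformly in $k$. Thus $y_{k+l}\asymp y_ky_l$ and $h\asymp r^{\beta^+}$. Now $\phi=b\log|x|+O(1)$, so \eqref{Db} gives $j(\phi_k)\asymp a_k$. By Lemma \ref{llev}, $2\theta b\leq m(\beta_*-\beta^-)\leq(m-2\theta)b$, whence $\beta^-<\beta_*<\beta^+$.

Suppose $b=0$, so that $\phi_k=o(k)$. The bound $e^{-m\phi_k}\lesssim j(\phi_k)\lesssim\sum_{i\geq k}a_i$ excludes $\beta^-<\beta_*$. By Lemma \ref{llev}, $\int_\Omega g^mD<\infty$. If $\beta^->\beta_*$, this and \eqref{Db} would make the spherical means of $\phi$ bounded, contrary to Lemma \ref{lgh}.
\end{proof}

If $\mu\leq C_H$ is constant, $|x|^\beta$ solves $\LL v=0$ for each root $\beta$ of \eqref{bet}. Lemmas \ref{lgh} and \ref{lper} then show that $\beta^\pm$ are these roots, as stated in the introduction.

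\medskip
\noindent{\it Necessity.} Since $K_g\lesssim K_U<\infty$, we have $p\beta^-<-\alpha$. This gives (i) and (ii). By Lemma \ref{lbar},
\begin{equation}\label{zero}
w_U\to0\quad\mbox{ if }U\asymp g,\ \mbox{ or if }U\asymp h\asymp r^{\beta^+}\mbox{ with }\beta^+<0 .
\end{equation}
If (iii) fails, then \eqref{wlow} gives $1\gtrsim w_U\gtrsim(U/g)^{p-\kappa}\gtrsim1$, where $p>\kappa$. This contradicts \eqref{zero}.

We turn to (iv). If $\alpha>N-m$, then $\kappa<0$ by Lemma \ref{lexp}. Failure of the first line would give $w_U\gtrsim(U/g)^{|\kappa|}$, which again contradicts \eqref{zero}. Lemma \ref{lexp} also gives the third line, and $q\geq m-1$ in the second. If the fourth line fails, then $\kappa|\beta^+|\geq N-m-\alpha>0$. When $\beta^-<\beta^+$, we get $w_U\gtrsim(h/U)^\kappa$, which contradicts \eqref{zero}. When $\beta^-=\beta^+$, the boundedness of $w_U$ forces $\kappa|\beta_*|=N-m-\alpha$.

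Thus, for both the second and the fourth line, it only remains to exclude the case
$$
\beta^-=\beta^+=\beta_*<0,\qquad q+1=\frac{m\alpha}{N-m}\in(0,m].
$$
A solution $\tilde u$ of \eqref{go} satisfies $\LL\tilde u\geq c_0|x|^{\alpha-N}\tilde u^q$ in $\Omega_2$. The functional
$$
F(\varphi)=Q(\varphi)-\frac{mc_0}{q+1}\int|x|^{\alpha-N}\varphi^{q+1}
$$
is invariant under $\varphi\mapsto\Lambda^{-\beta_*}\varphi(\Lambda\,\cdot)$. Let $\varphi\geq0$ be a bounded $W^{1,m}$ function supported in $\overline{A(\Lambda,\Lambda^l)}$. Testing with $\tilde u^{1-m}(\varphi^m-\tilde u^m)_+$ and using $B(\varphi,\tilde u)\geq0$, we find
\begin{align*}
Q(\varphi)-Q(\min\{\varphi,\tilde u\})&\geq c_0\int|x|^{\alpha-N}\tilde u^{q+1-m}(\varphi^m-\tilde u^m)_+\\
&\geq\frac{mc_0}{q+1}\int|x|^{\alpha-N}(\varphi^{q+1}-\tilde u^{q+1})_+ .
\end{align*}
That is, $F(\min\{\varphi,\tilde u\})\leq F(\varphi)$. Let $C_3$ be the maximum of $\tilde u$ on $\overline{A(\Lambda,\Lambda^3)}$. In $\{|x|\leq\Lambda^3\}$, replace $\min\{\varphi,\tilde u\}$ by its minimum with $C_3(|x|-\Lambda^2)_+$. This increases $F$ by at most a constant $C_4$ independent of $\varphi$ and $l$. After rescaling, the new function is supported in $\overline{A(\Lambda,\Lambda^{l-1})}$. By induction, $F(\varphi)\geq-C_4l$.

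Now take $\varphi=Tg\eta$, where $\eta$ is a radial cut-off equal to $1$ on $A(\Lambda^2,\Lambda^{l-1})$ with $|\nabla\eta|\lesssim1/|x|$. By \eqref{pic} and $g\asymp r^{\beta_*}$, we have $F(\varphi)\leq CT^m-cT^{q+1}(l-3)$. Choosing $T$ large and letting $l\to\infty$ gives a contradiction.

\medskip
\noindent{\it Sufficiency.} Assume (i)--(iv).

\noindent{\bf Case 1:} $\beta^-<\beta^+$. If $\kappa\leq0$, take $\beta$ slightly larger than $\beta^-$. If $\kappa>0$, then \eqref{gam} holds, and we take $\beta$ slightly larger than $\max\{\beta^-,-\gamma_0\}$. We may assume $p\beta\neq-N$. By (ii)--(iv), we have $\beta^-<\beta<\beta^+$ and $p\beta<-\alpha$, and both exponents in \eqref{pow} are nonpositive. Hence Proposition \ref{pex}(ii) applies to $r^\beta$.

\noindent{\bf Case 2:} $\beta^-=\beta^+$. By (ii)--(iv), both exponents in \eqref{pow} are negative for $\beta=\beta_*$. So $w_g$ decays like a power, while $a_k\asymp1$. Proposition \ref{pex}(i) applies to $g$ if $m\leq2$, and Proposition \ref{pex}(iii) applies if $m>2$. \qed

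\subsection{Proof of Theorem \ref{t4}}

(i) With $\phi=\log(u/g)$ we have $w_U(2^k)\gtrsim e^{|\kappa|\phi_k}w_g(2^k)$. By Lemma \ref{lbar},
$$
w_g(2^k)\lesssim e^{-|\kappa|\phi_k}(\phi_{k+L}-\phi_k).
$$
This is summable, because $\phi_k$ is nondecreasing with bounded steps.

(ii) The hypothesis on $g$ gives $\sum_{i\leq k}a_i^{-1/(m-1)}\lesssim a_k^{-1/(m-1)}$. Thus Proposition \ref{pex}(iii) applies under (b). Now assume (a) and $\mu\leq-c<0$. Put
$$
\delta(t)=\ve\sum_k\frac{w_g(2^k)}{\cosh\big(\frac12(t-\log g_k)\big)},\qquad\Psi(t)=\int_t^\infty\delta .
$$
Then $\Psi$ is bounded, $|\delta'|\leq\delta/2$, and $\delta\leq1/2$ for small $\ve$. By \eqref{bar}, the function $v=g\exp\Psi(\log g)\asymp g$ satisfies $v^{1-m}\LL v\gtrsim\delta(\log g)|x|^{-m}\gtrsim w_g|x|^{-m}$. This is \eqref{goal}.

(iii) Let $\chi\geq0$ be smooth and $1$-periodic, with $\chi=0$ on $[0,\frac12]$ and $\int_0^1\chi^2=1$. Put $\lambda(t)=\int_0^t\chi^2$. For a large constant $s$ and $r\geq\frac12$, define
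$$
v_1(r)=r^\beta\log^{-\tau}(sr),\qquad v_2(r)=v_1\big(2^{\lambda(\log_2r)}\big),\qquad\mu_i=-r^mv_i^{1-m}\Delta_mv_i ,
$$
and extend $\mu_i$ by a constant to $r<\frac12$. Since $\chi^{2m-2}\in C^2$, the functions $|\mu_i|+r|\mu_i'|$ are bounded. Condition \eqref{H} follows from \eqref{pic}. By Lemma \ref{llev},
$$
\int_\Omega h^m|x|^{-m}\gtrsim\int_\Omega h^mD(h,g)=\infty,
$$
whereas $\int_\Omega v_i^m|x|^{-m}<\infty$ because $\beta<\beta_*$. So Lemma \ref{lgh} gives $g\asymp v_i\asymp v_1$ for both potentials. As $\mu_1=G(\beta)+O(1/\log s)$ and $G(\beta)<0$, the statement about $\mu_1$ follows from (i) and (ii).

Suppose that \eqref{go} has a solution for $\mu_2$, and let $\phi=\log(u/v_2)$. The function $r\mapsto\min_{S_r}\phi$ is bounded below. By comparison, its minimum on any interval is attained at an endpoint, so it is eventually monotone. In $A(2^k,2^{k+1/2})$ the function $v_2$ is constant and $\mu_2=0$. Hence $-\Delta_mu\gtrsim w_U(2^k)2^{-km}U_k^{m-1}$ there. Comparing $u$ with its boundary minimum plus a multiple of the $m$-torsion function of this annulus, we obtain
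$$
|\phi_{k+1}-\phi_k|\gtrsim w_U(2^k)^{\frac1{m-1}}\gtrsim\big(e^{|\kappa|\phi_k}w_g(2^k)\big)^{\frac1{m-1}}\quad\mbox{ for large }k .
$$
Since $\phi_k$ is eventually monotone, is bounded below and has bounded steps, (b) follows by summation. \qed

\begin{remark}
Theorems \ref{t1}--\ref{t4} remain true with equality in \eqref{go}. Indeed, each solution $u_0$ constructed above satisfies $u_0\geq\ve g$ in $\Omega$. By sub- and supersolutions and exhaustion, one finds inductively $u_{n+1}$ with $\ve g\leq u_{n+1}\leq u_n$ and $\LL u_{n+1}=(I_\alpha*u_n^p)u_{n+1}^q$. Each $u_{n+1}$ again satisfies \eqref{go}. The limit solves the equation, by $C^1_{loc}$ compactness and dominated convergence.
\end{remark}

\end{document}
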